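# Point Line Cover: The Easy Kernel Is Tight up to a Constant Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Point Line Cover asks whether a given set of points in the plane can be covered by $k$ lines. It has an easy kernel with $k^2$ points. Kratsch, Philip and Ray showed that no kernel with $O(k^{2-\varepsilon})$ points exists unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$. We remove the $\varepsilon$: under the same hypothesis, there is no kernel with $ck^2$ points for any $c<1/24$. More generally, the optimal number of points in a kernel for covering by hyperplanes in $\mathbb R^d$ is $\Theta(k^d)$, and every compression needs $\Omega(k^d\log k)$ bits. The method also gives an $\Omega(k^2)$-bit lower bound for Vertex Cover and an $\Omega(n^d)$-bit lower bound for $d$-SAT.

## 1. Introduction

Fix $d\ge2$. An instance of **Hyperplane Cover** is a finite set $P\subset\mathbb Q^d$ and an integer $k$. The question is whether at most $k$ affine hyperplanes cover $P$. The case $d=2$ is **Point Line Cover**. Logarithms are to base 2, and implicit constants may depend on $d$.

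### Previous results

Point Line Cover has a kernel with $k^2$ points [13], and Hyperplane Cover has one with $O(k^d)$ points [13, 1].

Kratsch, Philip and Ray [12] proved that, unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, Point Line Cover cannot be reduced in polynomial time to $O(k^{2-\varepsilon})$ points or to $O(k^{2-\varepsilon})$ bits, for any $\varepsilon>0$. This is still the bound quoted in current work [3, 7]. Boissonnat, Dutta, Ghosh and Kolay [4] extended it to higher dimensions, showing that the exponent $d$ is optimal.

These results use the framework of Dell and van Melkebeek [5], which also excludes $O(k^{2-\varepsilon})$ bits for Vertex Cover and $O(n^{d-\varepsilon})$ bits for $d$-SAT. That framework determines only the exponent. For Point Line Cover it leaves open kernels with $k^2/\log k$ points, or even $k^2/2^{\sqrt{\log k}}$ points.

### New results

Call an algorithm *efficient* if it runs in deterministic polynomial time, possibly with polynomial advice. A *compression* is a many-one reduction to an arbitrary language. In the lower bounds below, the size guarantee need only hold for all sufficiently large values of the parameter.

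**Theorem 1 (main theorem).** *Let $d\ge2$ and*
$$0<c<c_d:=\frac1{(d^2-1)\,d^{d+1}}.$$
*Unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, no efficient algorithm reduces every instance $(P,k)$ of Hyperplane Cover in $\mathbb R^d$ to an equivalent instance with at most $ck^d$ points. In particular, Point Line Cover has no kernel with $ck^2$ points for any $c<1/24$.*

As in [12], the coordinates and the parameter of the output are unrestricted. The theorem is optimal up to the value of $c_d$. A standard argument, recalled in Section 5, gives a kernel with $\binom{k+d}{d}$ points. So the optimal leading constant in the plane lies between $1/24$ and $1/2$.

**Theorem 2.** *Let $d\ge 2$ and $0<c<d^{-d}$. Unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, Hyperplane Cover in $\mathbb R^d$ has no efficient compression to $ck^d\log k$ bits. With polynomial advice, it does have a polynomial-time compression to $O(k^d\log k)$ bits.*

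Thus Point Line Cover does not even have a kernel of $O(k^2)$ bits.

The method applies to other problems. Let **1-ISC** be Set Cover restricted to families in which any two sets share at most one element. It has a kernel with $k^2$ elements and $O(k^4\log k)$ bits, and [12] asks for tight bounds on both quantities. (For a related class of set systems, Guillemot [9] proved lower bounds with an $\varepsilon$ loss in the exponent.)

**Theorem 3.** *Unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, each of the following holds for some constant $c>0$.*

1. *For fixed $d\ge3$, $d$-SAT on $n$ variables has no efficient compression to $cn^d$ bits.*
2. *Vertex Cover has no efficient compression to $ck^2$ bits.*
3. *1-ISC has no efficient compression to $ck^4\log k$ bits, and no efficient reduction to instances with $ck^2$ elements.*

We do not claim these sharper bounds for the oracle communication protocols of [5]. Nor do we construct the uniform kernel of $\tilde O(k^2)$ bits for Point Line Cover that [12] asks about.

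### Method and credit

We encode in one instance a large random table and a short formula. All satisfying assignments of the formula name the same cell of the table, and the answer to the instance is the content of that cell. Section 2 shows that shrinking the table by even one bit implies $\mathsf{coNP}\subseteq\mathsf{NP/poly}$.

That proof combines two existing ideas. One is the entropy test used by Liu and Vaikuntanathan [14] against private information retrieval. The other is Drucker's use of minimax and statistical zero knowledge in compression lower bounds [6]. A connection between compression and private retrieval already appears in Harnik and Naor [10].

Sections 3 and 4 store a table with $\Omega(k^d\log k)$ bits of entropy in a covering instance with parameter $k$. As in [12], a set of $n$ points carries only $O(n\log n)$ relevant bits. The two logarithms cancel, which gives Theorem 1.

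## 2. Table lookup cannot be compressed

A *formula* is a CNF formula with three literals per clause, with repetitions allowed. We write $|\varphi|$ for its encoding length.

An *$r$-bit pointer* is a satisfiable formula $\varphi$ with $r$ distinguished variables that take the same values in every satisfying assignment. Denote these values by $\operatorname{val}(\varphi)\in\{0,1\}^r$. A *table* is a function $T:\{0,1\}^r\to\{0,1\}$.

**Theorem 4 (lookup theorem).** *Fix an integer $g\ge1$. Suppose that for every sufficiently large $\rho$, with $r=g\rho$, there are an integer $N$ and Boolean circuits of size $2^{O(\rho)}$ computing*

- *an injective map $\omega\mapsto T_\omega$ from $\{0,1\}^N$ to tables, and*
- *a string $S(\varphi,\omega)$, for $|\varphi|\le2^\rho$ and $\omega\in\{0,1\}^N$.*

*Suppose also that for every fixed $r$-bit pointer $\varphi$ with $|\varphi|\le2^\rho$:*

- *(a) $S(\varphi,\cdot)$ takes at most $2^{N-1}$ values;*
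- *(b) $S(\varphi,\omega)$ determines $T_\omega(\operatorname{val}\varphi)$.*

*Then $\mathsf{coNP}\subseteq\mathsf{NP/poly}$.*

Write $\operatorname{Ent}$ for Shannon entropy. We use the following published result.

**Entropy Difference** (Goldreich and Vadhan [8], with Aiello and Håstad [2]). The input consists of two circuits which, on uniformly random input bits, sample distributions $X$ and $Y$. The promise problem of distinguishing $\operatorname{Ent}(X)-\operatorname{Ent}(Y)\ge1$ from $\operatorname{Ent}(X)-\operatorname{Ent}(Y)\le-1$ lies in promise-$\mathsf{AM}$. Hence it lies in promise-$\mathsf{NP/poly}$.

*Proof of Theorem 4.* Let $L\in\mathsf{NP}$. We reduce the complement of $L$ to Entropy Difference, using polynomial advice. Fix an input length $s$. We may assume that both yes-instances and no-instances of length $s$ exist.

**Step 1: an entropy that vanishes at the right address.** Let $z=(z_{i,j})_{i\in[r],\,j\in\{0,1\}}$ be a tuple of strings of length $s$. By the Cook–Levin theorem, we can compute a formula $\varphi_z$ of length $(rs)^{O(1)}$, with $r$ distinguished variables, that has the following property. An assignment $a\in\{0,1\}^r$ to the distinguished variables extends to a satisfying assignment if and only if $z_{i,a_i}\in L$ for all $i$.

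Choose $\rho=O(\log s)$ large enough that $|\varphi_z|\le2^\rho$ for all $z$. The circuits in the hypothesis then have size polynomial in $s$. For uniformly random $\omega$, put
$$\eta(z,a)=\operatorname{Ent}\bigl(T_\omega(a)\mid S(\varphi_z,\omega)\bigr)\in[0,1].$$

Say that $z$ *encodes* $b\in\{0,1\}^r$ if $z_{i,b_i}\in L$ and $z_{i,1-b_i}\notin L$ for all $i$. In that case $\varphi_z$ is a pointer with value $b$. Hypothesis (b) gives
$$\eta(z,b)=0.\tag{1}$$
Subadditivity of entropy, injectivity and hypothesis (a) give
$$\sum_a\eta(z,a)\ \ge\ \operatorname{Ent}\bigl(T_\omega\mid S(\varphi_z,\omega)\bigr)\ \ge\ N-(N-1)=1.\tag{2}$$

**Step 2: distinguishing two distributions.** A *test* is a function on $\{0,1\}^s$ of the form $F(x)=\pm\eta(z[x],a)$. Here $z[x]$ is a tuple with $x$ in one position and fixed strings in all other positions. Put $\delta=2^{-r}/(2r)$, so that $1/\delta$ is polynomial in $s$.

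Let $\mu_{\rm yes}$ and $\mu_{\rm no}$ be any distributions on the yes-instances and no-instances of length $s$, respectively. We claim that some test satisfies
$$\mathbb E_{\mu_{\rm no}}F-\mathbb E_{\mu_{\rm yes}}F\ge\delta.\tag{3}$$

Let $Z_b$ be a random tuple encoding $b$, with entries drawn independently from $\mu_{\rm yes}$ or $\mu_{\rm no}$ as appropriate. By (2), some address $a$ has $\mathbb E\,\eta(Z_{0^r},a)\ge2^{-r}$. By (1), $\mathbb E\,\eta(Z_a,a)=0$.

Pass from $Z_{0^r}$ to $Z_a$ by changing the distribution of one entry at a time. There are at most $2r$ steps, so one step changes the expectation of $\eta(\cdot,a)$ by at least $\delta$ in absolute value. That step switches one entry between $\mu_{\rm yes}$ and $\mu_{\rm no}$. Choosing the sign, and fixing the other entries by averaging, proves (3).

**Step 3: one function for all inputs.** Consider the finite zero-sum game in which one player chooses a pair $(x_{\rm no},x_{\rm yes})$ and the other chooses a test $F$. The payoff is $F(x_{\rm no})-F(x_{\rm yes})\in[-1,1]$. Against a distribution on pairs, the expected payoff depends only on the two marginals. By (3) and the minimax theorem, some distribution on tests has expected payoff at least $\delta$ against every pair.

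Draw $M=\lceil16s/\delta^2\rceil$ tests independently from this distribution, and let $\Phi$ be their sum. For a fixed pair, Hoeffding's inequality gives
$$\Pr\bigl[\Phi(x_{\rm no})-\Phi(x_{\rm yes})<M\delta/2\bigr]\le e^{-M\delta^2/8}\le e^{-2s}.$$
There are at most $4^s$ pairs. So for some choice of the tests, the gap is at least $M\delta/2\ge3$ for every pair. Hence there is an integer $\theta$ with $|\theta|\le M+2$ such that
$$x\notin L\ \Rightarrow\ \Phi(x)-\theta\ge1,\qquad x\in L\ \Rightarrow\ \Phi(x)-\theta\le-1.$$

**Step 4: the reduction.** The advice consists of the descriptions of the $M$ tests, the integer $\theta$, and the two circuits in the hypothesis. We have
$$\eta(z,a)=\operatorname{Ent}\bigl(T_\omega(a),S(\varphi_z,\omega)\bigr)-\operatorname{Ent}\bigl(S(\varphi_z,\omega)\bigr),$$
and $|\theta|$ is the entropy of $|\theta|$ uniform bits. So $\Phi(x)-\theta$ is a signed sum of polynomially many entropies. Given $x$ and the advice, we can write down samplers for all these distributions in polynomial time.

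Let $X$ be the independent product of the distributions with positive sign, and $Y$ the independent product of those with negative sign. Then $\operatorname{Ent}(X)-\operatorname{Ent}(Y)=\Phi(x)-\theta$. Thus the complement of $L$ is in $\mathsf{NP/poly}$. ∎

## 3. A geometric selector

Throughout Sections 3 and 4, $K=4^\rho$ is sufficiently large. We identify $[K]$ with $\{0,1\}^{2\rho}$. Our goal is the following reduction.

**Proposition 5.** *Suppose we are given*

- *a pointer $\varphi$ with $|\varphi|\le\sqrt K$, whose (unknown) value is $(I,a,b)\in[K]^{d-1}\times[K]\times[K]$, and*
- *a permutation $\pi_J$ of $[K]$ for each $J\in[K]^{d-1}$.*

*In time polynomial in $K$ we can construct an instance $(P,k)$ of Hyperplane Cover in $\mathbb R^d$, with $k=dK+O(\sqrt K)$, which is a yes-instance if and only if $\pi_I(a)=b$.*

Here is the idea in the plane. The instance contains $2k-1$ points in general position, called anchors, so a cover must pair them up almost perfectly. There are $K$ "row" lines, each through two anchors. Each permutation $\pi_J$ defines a matching between two further sets of $K$ anchors, and we put a point wherever a line of this matching crosses row $J$.

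Selector gadgets controlled by $\varphi$ use up both anchors of row $I$, and also anchors $a$ and $b$ of the two matched sets. Row $I$ then cannot be used, so its points must be covered by other lines. If $\pi_I(a)=b$, one line of its matching is blocked, and otherwise two are. The budget can repair one but not two.

### Two tools

**Generic choices.** Given polynomially many nonzero rational polynomials of bounded degree, we can find in polynomial time a point at which none vanishes, with polynomially bounded integer coordinates. To do so, fix the variables one at a time. A nonzero polynomial of degree $D$ becomes identically zero for at most $D$ values of the next variable. This has two consequences.

- **(G1)** In a rational affine subspace $F$, we can find a point avoiding polynomially many given rational affine subspaces, provided none of them contains $F$.
- **(G2)** Consider polynomially many conditions, each asserting that a matrix of bounded size has independent rows, where the entries are rational polynomials of bounded degree. If each condition can be satisfied on its own, we can satisfy all of them simultaneously. (Use the sum of the squares of the maximal minors.)

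**Indicators.** Take $\rho$ variables of a formula. Encoding a decoder circuit gate by gate adds $O(2^\rho)$ variables and clauses, and every satisfying assignment extends to them. The new variables include *indicators* $y_1,\dots,y_{2^\rho}$. In every satisfying assignment, $y_i$ is true exactly when the $\rho$ variables have value $i$.

### The selector

A *selector* consists of:

- disjoint finite sets of *anchors* and *control points* in $\mathbb Q^d$;
- $K$ distinct anchors $u_1,\dots,u_K$, called *terminals*;
- a family of $d$-element sets of anchors, called *blocks*;
- for each control point $p$, a family $\mathcal B(p)$ of blocks.

A *solution* is a family of pairwise disjoint blocks that contains a member of every $\mathcal B(p)$.

**Lemma 6.** *Let $\varphi$ be a pointer with $|\varphi|\le\sqrt K$. Choose $2\rho$ of its distinguished variables, and let $t\in[K]$ be their value. In time polynomial in $K$ we can construct a selector with $K+O(\sqrt K)$ anchors such that:*

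- **(S1)** *Every solution uses the terminal $u_t$, and some solution uses no other terminal.*
- **(S2)** *Let $X$ be a set of at most $d+1$ points of the selector, at most one of them a control point. Then $X$ is affinely dependent if and only if $X=B\cup\{p\}$ with $B\in\mathcal B(p)$.*

We call $u_t$ the *target* of the selector.

*Proof.* **Conditions.** Split the chosen variables into two halves. Add indicators $y_i$ and $y'_j$ for the two halves, where $i,j\in[\sqrt K]$. The resulting formula $\psi$ has $O(\sqrt K)$ variables and clauses.

We form *groups* of *conditions*. Each condition is a disjunction of one or two literals.

- For each clause $\alpha\vee\beta\vee\gamma$ of $\psi$, take a fresh variable $v$ and form the two groups $\{\alpha\vee v,\ \beta\}$ and $\{\neg v,\ \gamma\}$.
- Form one last group from the $K$ conditions $\neg y_i\vee\neg y'_j$, indexed by $(i,j)\in[\sqrt K]^2=[K]$.

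Occurrences of a one-literal condition in different groups count as different conditions. A two-literal condition involves two different variables, and no other condition contains both of its literals.

Call an assignment *good* if every group has at most one false condition. For the two groups of a clause, this says $(\alpha\vee v\vee\beta)\wedge(\neg v\vee\gamma)$, which holds for some $v$ exactly when the clause holds. Under any assignment satisfying $\psi$, the only false condition of the last group is the $t$-th. Therefore good assignments exist, and every good assignment falsifies exactly the $t$-th condition of the last group.

**Blocks.** For each variable, create an anchor called its *pivot*. For each literal $\alpha$, create a block $B_\alpha$ consisting of the pivot $w_\alpha$ of its variable and $d-1$ *private* anchors.

For each group, create a set of $d-1$ anchors called its *hub*. For each condition $\tau$, create a block $C_\tau$ consisting of the hub of its group and one private anchor. Also create a control point $p_\tau$ with
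$$\mathcal B(p_\tau)=\{B_\alpha:\alpha\in\tau\}\cup\{C_\tau\}.$$
The terminals are the private anchors of the blocks $C_\tau$ in the last group. There are $K+O(\sqrt K)$ anchors in total.

**Proof of (S1).** A solution contains at most one of $B_x$ and $B_{\neg x}$, because they share a pivot. Choose an assignment that makes $\alpha$ true whenever $B_\alpha$ is in the solution. If $\tau$ is false, the solution must contain $C_\tau$. The blocks $C_\tau$ of one group share a hub, so the assignment is good. Hence the solution uses $u_t$.

Conversely, take a good assignment. The blocks $B_\alpha$ of the true literals and the blocks $C_\tau$ of the false conditions form a solution. It uses no terminal other than $u_t$.

**Coordinates.** We place the points in five stages. Along the way we assign a hyperplane $H_B$ to each block $B$.

*Stage 1.* Place the pivots at distinct points $(i,i^2,\dots,i^d)$, $i=1,2,\dots$. Any $d+1$ or fewer of them are affinely independent.

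*Stage 2.* Choose a hyperplane $H_\alpha=H_{B_\alpha}$ through $w_\alpha$ for each literal $\alpha$, so that:

- (i) any two of these hyperplanes have independent normals, and $H_\alpha$ contains no pivot other than $w_\alpha$;
- (ii) if $\alpha,\beta$ belong to different variables, and $G$ is either a hyperplane spanned by pivots or some $H_\gamma$ with $\gamma\notin\{\alpha,\beta\}$, then $H_\alpha\cap H_\beta\not\subseteq G$.

We apply (G2) to the normals. Each requirement in (i) is clearly satisfiable. Given (i), a requirement in (ii) says that the affine equations of $H_\alpha,H_\beta,G$ are linearly independent. To satisfy it on its own, fix $G$ and choose a point $p$ outside $G$ and off the line $w_\alpha w_\beta$. Then take $H_\alpha$ and $H_\beta$ to be distinct hyperplanes through $p$.

*Stage 3.* Place each $p_\tau$ in $\bigcap_{\alpha\in\tau}H_\alpha$. Avoid all hyperplanes spanned by pivots, all $H_\gamma$ with $\gamma\notin\tau$, and all earlier control points.

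This is possible by (i), (ii) and (G1). Note that when $\tau=\alpha\vee\beta$, no earlier control point lies in $H_\alpha\cap H_\beta$, because no other condition contains both literals. So the choice is possible even when $d=2$ and this intersection is a single point.

*Stage 4.* Place the hub anchors one at a time. Avoid every $H_\alpha$, and avoid the affine hull of every set of at most $d$ points placed earlier.

Let $Z$ be the hub of the group of $\tau$, and let $q$ be any point placed so far that is not in $Z\cup\{p_\tau\}$. Then $Z\cup\{p_\tau,q\}$ is affinely independent. Indeed, its at most two non-hub points are distinct, and each of its hub points avoids the hull of the points preceding it.

Put $H_{C_\tau}=\operatorname{aff}(Z\cup\{p_\tau\})$. We now have:

$(*)$ *Every placed point on $H_B$ is an anchor of $B$, or a control point $p$ with $B\in\mathcal B(p)$.*

The hyperplanes $H_B$ are also pairwise distinct. The $H_\alpha$ are distinct and contain no hub anchor, while each $H_{C_\tau}$ contains a hub and only its own control point.

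*Stage 5.* Place the private anchors one at a time. Put a private anchor of $B$ on $H_B$. Avoid all other hyperplanes $H_{B'}$. Also avoid the affine hull of every set of at most $d$ earlier points, unless that hull equals $H_B$. This is possible by (G1), and it preserves $(*)$.

In each stage, points are chosen with polynomially bounded integer parameters in subspaces fixed by earlier stages. So all bit lengths, and the running time, are polynomial.

**Proof of (S2).** If $B\in\mathcal B(p)$, then $B\cup\{p\}$ lies in $H_B$ and is dependent.

Conversely, let $X$ be a dependent set as in (S2). Take a minimal dependent subset $X_0$, and let $u$ be its last-placed point. Then $u\in\operatorname{aff}(X_0\setminus\{u\})$. By Stages 1, 3 and 4, $u$ is not a pivot, a control point or a hub anchor. Here we use that $X$ has at most one control point.

So $u$ is a private anchor of some block $B$. By Stage 5, $X_0\setminus\{u\}$ spans $H_B$. Thus $X=X_0$ consists of $d+1$ points on $H_B$, and $(*)$ gives $X=B\cup\{p\}$ with $B\in\mathcal B(p)$. ∎

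## 4. Proof of Proposition 5

### Anchors and blocks

Use Lemma 6 to build $d$ *left selectors* $L_1,\dots,L_d$ and $d$ *right selectors* $R_1,\dots,R_d$. Write $\ell^h_i$ and $r^h_i$ for the terminals of $L_h$ and $R_h$. Choose the variables in Lemma 6 so that the targets are
$$\ell^h_{I_h}\ \text{ and }\ r^h_{I_h}\quad(h<d),\qquad \ell^d_a,\qquad r^d_b.$$

For each $h\in[d]$ and $i\in[K]$, add a set $W^h_i$ of $d-2$ *free* anchors, which belong to no selector. Add at most $d-1$ further free anchors so that the total number of anchors is $dk-1$ for an integer $k$. This total is $2dK+d(d-2)K+O(\sqrt K)$, so
$$k=dK+O(\sqrt K).$$

Define the *table blocks*
$$E^h_{i,j}=\{\ell^h_i,\,r^h_j\}\cup W^h_i.$$
For each *cell* $e=(J,i,j)\in[K]^{d-1}\times[K]\times[K]$, put
$$\mathcal B(e)=\bigl(E^1_{J_1,J_1},\ \dots,\ E^{d-1}_{J_{d-1},J_{d-1}},\ E^d_{i,j}\bigr).$$
These $d$ blocks are pairwise disjoint, and their union contains exactly one point from each selector.

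### Placement

We apply a separate affine map to each selector and choose positions for the free anchors. Affine maps preserve the incidences $p\in\operatorname{aff}B$ for $B\in\mathcal B(p)$.

**Lemma 7.** *These choices can be made in polynomial time so that the following hold.*

- **(P1)** *Let $X$ be a set of at most $d+1$ anchors and control points, with at most one control point from each selector. Then $X$ is affinely independent, unless $X=B\cup\{p\}$ with $B\in\mathcal B(p)$.*
- **(P2)** *For each cell $e$, the $d$ hyperplanes spanned by the blocks of $\mathcal B(e)$ meet in exactly one point $q_e$.*
- **(P3)** *Let $m\in\{d-1,d\}$, and let $E_1,\dots,E_m$ be the first $m$ blocks of some $\mathcal B(e)$. Let $X$ be a set of $m$ anchors and control points, at most one of them a control point. If $X\not\subseteq E_h$ for every $h\le m$, then no hyperplane contains both $X$ and $\bigcap_{h\le m}\operatorname{aff}E_h$.*

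*Proof.* Treat the coefficients of the affine maps and the coordinates of the free anchors as variables. By (G2), it suffices to satisfy each requirement separately, as a rank condition.

Call a set $Y$ of anchors and control points *movable* if its part in each selector is affinely independent before the maps are applied. The points of a movable set can be sent to any prescribed positions.

In (P1), every non-exceptional $X$ is movable by (S2), so it can be made independent.

For a table block $E_h=\{v_1,\dots,v_d\}$, define the affine function
$$f_h(y)=\det\begin{pmatrix}1&1&\cdots&1\\ y&v_1&\cdots&v_d\end{pmatrix}.$$
Its coefficients are polynomials of bounded degree in our variables. When $E_h$ is independent, its zero set is $\operatorname{aff}E_h$.

For (P2), we require the linear parts of $f_1,\dots,f_d$ to be independent. The union of the $d$ blocks is movable, so we can make them span the $d$ coordinate hyperplanes.

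For (P3), we require the $m\times m$ matrix
$$A=\bigl(f_h(x)\bigr)_{h\in[m],\,x\in X}$$
to be nonsingular. This suffices. Given (P2), a hyperplane containing $\bigcap_{h\le m}\operatorname{aff}E_h$ is defined by a nontrivial linear combination of $f_1,\dots,f_m$, and no such combination vanishes on all of $X$.

It remains to show that $A$ can be made nonsingular. Let $Y=X\cup E_1\cup\dots\cup E_m$.

*Case 1: $Y$ is movable.* The sets $X\setminus E_h$ are nonempty. Any two of them have union $X$, since the $E_h$ are disjoint. By Hall's theorem, we can write $X=\{x_1,\dots,x_m\}$ with $x_h\notin E_h$.

Send $x_h$ to the $h$-th unit vector. The points of $X\cap E_h$ are then distinct unit vectors in the hyperplane $y_h=0$. Place the remaining points of $E_h$ so that $E_h$ spans this hyperplane. Now $f_h$ is a nonzero multiple of $y_h$, so $A$ is diagonal and nonsingular.

*Case 2: $Y$ is not movable.* The part of $Y$ in any selector has at most $m+1$ points and at most one control point. So (S2) forces the following situation: $m=d$, the set $X$ is independent and lies in one selector, and the unique terminal $u$ of that selector in $\bigcup_h E_h$ lies in $\operatorname{aff}X$.

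Say $u\in E_j$. Choose an invertible affine map for this selector that sends $\operatorname{aff}X$ to the hyperplane $y_1+\dots+y_d=1$, and sends $u$ to a unit vector other than the $j$-th. The other points of $\bigcup_hE_h$ are free or lie in distinct other selectors. We can therefore place them so that each $E_h$ spans $y_h=0$.

The points of $X$ are affinely independent in a hyperplane missing the origin, so they are linearly independent. Each $f_h$ is a nonzero multiple of $y_h$. Hence $A$ is nonsingular. ∎

Let $P$ consist of all anchors, all control points, and the *data points*
$$q_{(J,\,i,\,\pi_J(i))}\qquad(J\in[K]^{d-1},\ i\in[K]).$$
The construction takes time polynomial in $K$.

### If $\pi_I(a)=b$, then $k$ hyperplanes suffice

Take the following blocks:

- in each selector, a solution that uses no terminal other than the target;
- the blocks $E^h_{i,i}$ for all $h<d$ and $i\ne I_h$;
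- the blocks $E^d_{i,\pi_I(i)}$ for all $i\ne a$.

Since $\pi_I(a)=b$, the listed table blocks contain no target. So all the listed blocks are pairwise disjoint. Their hyperplanes cover all control points, all data points with $J\ne I$, and all data points with $J=I$ and $i\ne a$.

Suppose there are $k_0$ listed blocks. It remains to cover $d(k-k_0)-1$ anchors and the point $q_{(I,a,b)}$. Any $d$ points lie on a hyperplane, so $k-k_0$ further hyperplanes suffice.

### If $\pi_I(a)\ne b$, then $k$ hyperplanes do not suffice

Suppose that at most $k$ hyperplanes cover $P$. By (P1), each contains at most $d$ anchors. Call a hyperplane *full* if it contains exactly $d$. There are $dk-1$ anchors and $d\ge2$, so the cover has exactly $k$ hyperplanes, and one of two cases holds.

- **Case A.** All hyperplanes are full. One anchor is covered twice, and every other anchor once.
- **Case B.** Every anchor is covered once. One hyperplane $G^*$ contains exactly $d-1$ anchors, and all others are full.

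By (P1), a full hyperplane contains a control point $p$ only if its anchor set belongs to $\mathcal B(p)$. By (P3) with $m=d$, it contains $q_e$ only if its anchor set belongs to $\mathcal B(e)$.

Consider the two cells
$$e=(I,a,\pi_I(a)),\qquad e'=(I,\pi_I^{-1}(b),b).$$
Both $q_e$ and $q_{e'}$ are in $P$. The last block of $\mathcal B(e)$ does not belong to $\mathcal B(e')$, so (P3) gives $q_e\ne q_{e'}$. Every block of $\mathcal B(e)$ contains the target of a left selector. Every block of $\mathcal B(e')$ contains the target of a right selector.

**Claim.** *In Case A, the doubly covered anchor lies in a left selector. In Case B, $G^*$ contains $q_e$ or a control point of a left selector.*

Suppose not. Then all anchors of left selectors are covered exactly once. Also, $q_e$ and all control points of left selectors are covered by full hyperplanes.

In each left selector, the blocks whose hyperplanes are in the cover therefore form a solution. By (S1), every left target lies in such a block.

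The full hyperplane covering $q_e$ has its anchor set in $\mathcal B(e)$, so it contains a left target. This anchor set also contains a right terminal, so it is not a block of a left selector. Hence that target is covered twice, a contradiction. This proves the claim.

The same argument proves the claim with "right" in place of "left" and $e'$ in place of $e$. So Case A is impossible, since no anchor lies in both a left and a right selector.

In Case B, let $X$ be the set of $d-1$ anchors on $G^*$. The two claims leave three possibilities.

1. *$G^*$ contains a left control point and a right control point.* Together with $X$, these are $d+1$ affinely independent points by (P1). This is a contradiction.

2. *$G^*$ contains a control point $p$ and one of $q_e,q_{e'}$.* This contradicts (P3) with $m=d$, applied to $X\cup\{p\}$.

3. *$G^*$ contains both $q_e$ and $q_{e'}$.* The first $d-1$ blocks $E_1,\dots,E_{d-1}$ of $\mathcal B(e)$ and $\mathcal B(e')$ agree. By (P2), their hyperplanes meet in the line through $q_e$ and $q_{e'}$, and $G^*$ contains this line. By (P3) with $m=d-1$, we have $X\subseteq E_h$ for some $h<d$.

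   Choose an anchor $w\notin E_h$. Then $X\cup\{w\}$ is not a block of $\mathcal B(e)$. By (P3) with $m=d$, the set $X\cup\{w,q_e\}$ is affinely independent. So $X\cup\{q_e\}$ spans a hyperplane, which must equal both $G^*$ and $\operatorname{aff}E_h$. Thus $G^*$ is full, a contradiction.

Both cases are impossible. This proves Proposition 5. ∎

## 5. Proofs of Theorems 1 and 2

### Counting point sets

Number the points of a finite set $Q\subset\mathbb R^d$ in lexicographic order. The *type* of $Q$ consists of $|Q|$ and the list of index sets of its affinely independent $(d+1)$-subsets. For rational points it is computable in polynomial time.

A subset of $Q$ lies in a hyperplane exactly when it contains no independent $(d+1)$-subset. So the type determines the minimum number of hyperplanes covering $Q$.

We use the standard bound on sign patterns ([16]; see [15, Theorem 6.2.1]). For $M\ge v\ge2$, any $M$ real polynomials of degree at most $D$ in $v$ variables realize at most $(50DM/v)^v$ sign vectors in $\{-,0,+\}^M$.

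**Lemma 8.** *Sets of at most $n$ points in $\mathbb R^d$ have at most $2^{(d^2-1)n\log n+O(n)}$ types.*

*Proof.* Consider $m\ge1$ labelled points, given by $dm$ variables. Take the orientation determinants of all $(d+1)$-subsets, which have degree $d$, and all differences of corresponding coordinates of two points. These are at most $dm^{d+1}$ polynomials. Hence they realize at most $(50d\,m^d)^{dm}$ sign vectors.

For distinct points, the sign vector determines both the lexicographic order of the labels and the type. Each type therefore accounts for at least $m!$ sign vectors. So the number of types of $m$-point sets is at most
$$(50d\,m^d)^{dm}/m!=2^{(d^2-1)m\log m+O(m)}.$$
Summing over $m\le n$ proves the lemma. ∎

### The lower bounds

We apply Theorem 4 with $K=4^\rho$ and $g=2(d+1)$. The addresses are then exactly the cells, and $2^\rho=\sqrt K$.

The seed $\omega$ has $\lfloor\log K!\rfloor$ bits for each $J\in[K]^{d-1}$. They specify $\pi_J$ by its rank in lexicographic order. Put $T_\omega(J,i,j)=1$ exactly when $\pi_J(i)=j$. This map is injective and computable in time polynomial in $K$. Its seed length is
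$$N=K^{d-1}\lfloor\log K!\rfloor=(1-o(1))K^d\log K.$$

Given a pointer $\varphi$ with $|\varphi|\le 2^\rho$ and a seed $\omega$, Proposition 5 produces an instance $(P,k)$ with $k=(1+o(1))dK$ whose answer is $T_\omega(\operatorname{val}\varphi)$. Running an efficient algorithm on this instance can be implemented by a circuit of size $2^{O(\rho)}$. Theorem 4 places no requirement on the output of this circuit when $\varphi$ is not a pointer.

*Proof of Theorem 1.* Suppose the algorithm exists, and let $(P',k')$ be its output on $(P,k)$. Let $S(\varphi,\omega)$ consist of the type of $P'$ and the number $\min(k',|P'|)$. This determines the answer, so hypothesis (b) of Theorem 4 holds.

Apply Lemma 8 with $n=\lfloor ck^d\rfloor$. The logarithm of the number of values of $S(\varphi,\cdot)$ is at most
$$(1+o(1))\,(d^2-1)\cdot c\,(dK)^d\cdot d\log K=\Bigl(\frac c{c_d}+o(1)\Bigr)K^d\log K.$$
Since $c<c_d$, this is at most $N-1$ for large $K$. So hypothesis (a) holds, and $\mathsf{coNP}\subseteq\mathsf{NP/poly}$. ∎

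*Proof of the lower bound in Theorem 2.* Let $S(\varphi,\omega)$ be the compressed instance. It determines the answer. The logarithm of its number of values is at most
$$ck^d\log k+1=(cd^d+o(1))K^d\log K.$$
Since $cd^d<1$, this is at most $N-1$ for large $K$, and Theorem 4 applies. ∎

### The upper bounds

We first reduce to at most $n=\binom{k+d}d$ points, by the standard linear-algebra sparsification argument (compare [11]). We may assume $k<|P|$, since otherwise the answer is yes.

Map each point to the vector of its monomials of degree at most $k$. Keep a subset $P'\subseteq P$ whose vectors form a basis of the span. Then $|P'|\le n$. A union of at most $k$ hyperplanes is the zero set of a polynomial of degree at most $k$. If that polynomial vanishes on $P'$, it vanishes on $P$. So $(P',k)$ is equivalent to $(P,k)$.

*Proof of the upper bound in Theorem 2.* By Lemma 8, sets of at most $n$ points have $U=2^{O(k^d\log k)}$ types. Encode them as bit strings of a common length polynomial in $k$. A random $\mathbb F_2$-linear map to $\lceil2\log U\rceil$ bits fails to be injective on these strings with probability at most $\binom U2/U^2<1$.

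The advice contains one injective map for each $k$ up to the input length. The compression outputs $k$ and the image of the type of $P'$. This output determines the answer and has $O(k^d\log k)$ bits. ∎

## 6. Proof of Theorem 3

In this section $K=2^\rho$, and $\varphi$ is a pointer with $|\varphi|\le K$. In each case we build, in time polynomial in $K$, an instance with parameter $\Theta(K)$ and answer $T(\operatorname{val}\varphi)$. Theorem 4, with $S$ the compressed instance, then excludes compression to $N-2$ bits.

**$d$-SAT.** Take $g=d$ and allow all tables on $[K]^d$, so that $N=K^d$. Add to $\varphi$ indicators $y^h_i$ for each of the $d$ coordinates of the address. For every cell with $T(i_1,\dots,i_d)=0$, add the clause
$$\neg y^1_{i_1}\vee\dots\vee\neg y^d_{i_d}.$$
The result has $\Theta(K)$ variables and is satisfiable exactly when $T(\operatorname{val}\varphi)=1$.

**Vertex Cover.** Perform the same construction with $d=2$, so that $N=K^2$. It gives $v=\Theta(K)$ variables, $m=O(K)$ clauses of width three, and the table clauses of width two.

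Apply the textbook reduction. Create a vertex for each literal and join complementary literals. For each clause of width three, create a triangle and join its corners to the respective literals. For each table clause, join its two literals directly. The graph has a vertex cover of size $k=v+2m=\Theta(K)$ exactly when the clauses are satisfiable.

**1-ISC.** Take $g=6$ and $n=K^2$. The address is a triple $(t_1,t_2,t_3)\in[n]^3$, where $[n]=[K]^2$.

To generate a table, fill an $(n/4)\times(n/4)$ array cell by cell with symbols from $[n]$, with no repetition in a row or column. At each cell at least $n/2$ symbols are available. Use $\log(n/2)$ seed bits to choose among the first $n/2$ of them. The table is the indicator of the set of triples (row, column, symbol). Any two of these triples agree in at most one coordinate, and
$$N=(n/4)^2\log(n/2)=\Theta(K^4\log K).$$

For $h=1,2,3$, take a copy of $\varphi$ on its own variables, with indicators $y_i,y'_j$ for the two halves of $t_h$. Replace every clause $\alpha_1\vee\alpha_2\vee\alpha_3$ by the clause $v_1\vee v_2\vee v_3$ and the three clauses $\neg v_i\vee\alpha_i$, where the $v_i$ are fresh.

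The ground set has an element for each variable, an element for each clause, and a $K\times K$ grid of elements for each copy. There are two kinds of sets.

- Each literal has a set containing its variable and the clauses in which it occurs. The set of $\neg y_i$ also contains row $i$ of its copy's grid, and the set of $\neg y'_j$ also contains column $j$.
- Each triple in the table has a set containing the corresponding element of each of the three grids.

After the replacement, two literals occur together in at most one clause. No clause contains complementary literals or two of the old literals. It follows that any two sets share at most one element.

Let $k$ be the number of variables plus one, so $k=\Theta(K)$. A cover of size at most $k$ consists of one literal set per variable, which defines an assignment, and at most one further set.

In each copy the assignment leaves something uncovered. Either it violates a clause, or it satisfies all clauses and misses exactly the grid element $t_h$. So the further set meets all three copies, and it must be a table triple. It covers no clause element, so all clauses are satisfied and the triple is $(t_1,t_2,t_3)$. Conversely, if this triple is in the table, it completes any satisfying assignment to a cover.

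This proves the $\Omega(k^4\log k)$ bound on bits.

Finally, consider a 1-ISC instance with $m$ elements. Each pair of elements lies in at most one set, so the sets of size at least two have total size at most $m(m-1)$. After deleting duplicate sets and capping the budget at $m$, the instance can be written in $O(m^2\log m)$ bits. A reduction to $ck^2$ elements, with $c\le1$, would therefore give a compression to $O(c^2k^4\log k)$ bits. For small enough $c$ this contradicts the bound just proved. ∎
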